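\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\qbinom}[2]{{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]_q}}
\DeclareMathOperator{\Hom}{Hom}
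\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[A Hamada Formula for Lines]{A Hamada Formula for Lines and the Elementary Divisors of Subspace Incidence Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B20, 51E20; Secondary 20C33, 20G05}

\begin{abstract}
The $p$-rank of the inclusion matrix of lines versus subspaces of any dimension is computed exactly, in every projective space over a prime field. For subspaces of any fixed dimension over any finite field, all but an exponentially small proportion of the $p$-elementary divisors of the inclusion and skewness matrices are determined. For lines and planes in $\operatorname{PG}(4,p)$ all of them are determined.
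\end{abstract}

\maketitle

\section{Introduction}
Fix a prime power $q=p^t$, put $V=\Fq^n$, and write $\LL_r$ for the set of $r$-dimensional subspaces of $V$. There are two basic zero-one matrices with rows indexed by $U\in\LL_r$ and columns indexed by $W\in\LL_s$. The inclusion matrix $W_{r,s}$ records whether $U\subseteq W$, and the skewness matrix $A_{r,s}$ records whether $U\cap W=0$. By duality it is enough to consider $r\le s\le n-r$.

The difficult prime for these matrices is $p$. In every other characteristic the rank of $W_{r,s}$ is known~\cite{FY}. For points, that is for $r=1$, the $p$-rank is given by Hamada's formula of 1968~\cite{Ha}, and the elementary divisors were found by Chandler, Sin and Xiang~\cite{CSX}. Sin computed the $p$-rank of $A_{r,s}$~\cite{Sin}. Brouwer, Ducey and Sin~\cite{BDS} computed the elementary divisors of $A_{2,2}$ for $n=4$, as well as those elementary divisors of $A_{r,s}$ that are less than $q$, and left the general case open. Ducey and Sin later treated $A_{2,2}$ for all $n$~\cite{DS}.

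These results on $A_{r,s}$ work by reduction to points, and the reduction stops where $W_{r,s}$ enters. The $p$-rank of $W_{r,s}$ is a long-standing problem (see~\cite{PX,survey}). We know of no earlier exact formula for it with $2\le r<s\le n-2$, even for lines and planes in $\PG(4,p)$.

In this paper we solve that problem for lines over prime fields, for all $n$ and $s$. We also determine the $p$-elementary divisors of $W_{r,s}$ and $A_{r,s}$ for all $r$, $s$ and $q$, apart from a proportion that is exponentially small in $n$. We do not obtain an exact formula when $r\ge3$ or $t\ge2$.

\section{The Main Results}
Throughout, $m=n-s$, and $d_k$ is the coefficient of $x^k$ in $(1+x+\dots+x^{p-1})^n$. For $q=p$, Hamada's formula says that $W_{1,s}$ has $p$-rank $\sum_{a=0}^m d_{a(p-1)}$. To state its analogue for lines, put
\[
D(a,b,i)=d_{(p-1)a-pi}\,d_{(p-1)b+pi}-d_{pa-b+1-pi}\,d_{pb-a-1+pi}
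\]
and
\[
c_m=\sum_{\beta}\Bigl(1-\tfrac12\sum_i|\beta_i|\Bigr)\det\left[\binom{n}{m+p\beta_i-i+j}\right]_{i,j=1}^{p-1}.
\]
For $p\ge5$ the sum is over all $\beta\in\Z^{p-1}$ with $\sum\beta_i=0$. For $p\le3$ it consists of the term $\beta=0$ alone. Here and below, only finitely many terms of each sum are nonzero.

\begin{theorem}\label{thm:A}
Let $q=p$ and $2\le s\le n-1$. The $p$-rank of $W_{2,s}$ is
\[
\sum_{a=0}^{m-1}\sum_{b=-a}^{a}\sum_{i=0}^{a-b}D(a,b,i)
-\sum_{b=0}^{m}\ \sum_{i\notin[0,m-b]}D(m,b,i)
+\sum_{l\ge1}d_{(m-pl)(p-1)}+c_m .
\]
\end{theorem}

Now let $r$ and $q$ be arbitrary. Let $\chi(\lambda)$ be the Schur function in $z_1,\dots,z_r$, and let $\langle\ ,\ \rangle$ be the inner product for which these functions are orthonormal. Set
\[
d(\lambda,\mu)=\Bigl\langle\chi(\lambda)\prod_{i=1}^r(1+z_i+\dots+z_i^{p-1})^n,\ \chi(\mu)(z_1^p,\dots,z_r^p)\Bigr\rangle .
\]
Let $\HH$ be the set of tuples $\vl=(\lambda^0,\dots,\lambda^{t-1})$ of partitions with at most $r$ parts, each part at most $n$. The index $j$ is always read modulo $t$. With $x_+=\max(x,0)$, put
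\[
d(\vl)=\prod_j d(\lambda^j,\lambda^{j+1}),\qquad
w_m(\vl)=\sum_{i,j}(\lambda^j_i-m)_+,\qquad
\hat e_k=\sum_{\substack{\vl\in\HH\\ w_m(\vl)=k}}d(\vl).
\]
We write $e_k(B)$ for the multiplicity of $p^k$ as a $p$-adic elementary divisor of $B$.

\begin{theorem}\label{thm:B}
Given $r$ and $q$, there are $C,\delta>0$ such that, for all $n$ and all $s$ with $r\le s\le n-r$,
\[
\sum_{k}\bigl|e_k(W_{r,s})-\hat e_k\bigr|\le C|\LL_r|^{1-\delta}
\quad\text{and}\quad
\sum_{k}\bigl|e_k(A_{r,s})-\hat e_{k-t\binom r2}\bigr|\le C|\LL_r|^{1-\delta}.
\]
\end{theorem}

\begin{remark}
For $r=1$ we have $d(\lambda,\mu)=d_{p\mu-\lambda}$. Apart from the tuple $(n,\dots,n)$, the numbers $\hat e_k$ are then the multiplicities found in~\cite{CSX}.
\end{remark}

To illustrate Theorem~\ref{thm:A}, take $m=2$. Then $c_2$ is the dimension of the Weyl module of $\GL_n$ with highest weight $(p-1,p-1)$, and the $p$-rank is
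\[
1+d_{p-1}+d_{3p-3}+2c_2+d_{3p-3}d_{p-1}-2d_{3p-2}d_{p-2}+d_{3p-1}d_{p-3}.
\]
For $n=4$ and $p=3$ this is $130=|\LL_2|$, as it must be since $W_{2,2}=I$. For $n=5$ we find that the inclusion matrix of lines and planes in $\PG(4,p)$ has $p$-rank $1+\varrho$, where
\begin{equation}\label{eq:rho}
\varrho=\tfrac1{36}\,p(p+1)(14p^4+7p^3+28p^2+17p+24).
\end{equation}
This number determines all the $p$-elementary divisors of $W_{2,3}$ and $A_{2,3}$ (Corollary~\ref{cor}). Table~\ref{table} shows them for $p=3$.

\begin{table}[ht]
\caption{Multiplicities of the $3$-elementary divisors for lines vs.\ planes in $\PG(4,3)$.}\label{table}
\begin{tabular}{lrrrrrrr}
\hline
\rule{0pt}{2.6ex}Divisor & $1$ & $3$ & $3^2$ & $3^3$ & $3^4$ & $3^5$ & $3^6$\\
Inclusion & 551 & 214 & 400 & 45 & 0 & 0 & 0\\
Skewness & 45 & 400 & 244 & 415 & 60 & 45 & 1\\ \hline
\end{tabular}
\end{table}

Both proofs represent a subspace by an $n\times r$ matrix and use the action of $\GL_r$. Sections~\ref{s3}--\ref{s5} compute the contribution of the part of the function space that is divisible by the Steinberg module of $\GL_r$. The rest is exponentially small, which gives Theorem~\ref{thm:B}. In Section~\ref{s6} we compute the rest when $r=2$ and $q=p$.

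\section{Elementary Divisors and Functions of a Matrix}\label{s3}
Let $F$ be an algebraic closure of $\Fp$, let $R$ be its ring of Witt vectors, and let $\omega\colon\Fq\to R$ be the Teichm\"uller map. For a matrix $B$ over $R$ put $\rho_k(B)=\sum_{i\le k}e_i(B)$. This is the least rank of a matrix congruent to $B$ modulo $p^{k+1}$. Hence it increases with the column lattice of $B$, and
\begin{equation}\label{eq:pert}
|\rho_k(B)-\rho_k(B')|\le\rank(B-B').
\end{equation}

Let $\Omega$ be the set of $n\times r$ matrices over $\Fq$, on which $\Gamma=\GL(r,q)$ acts from the right. Let $M$ be the ring of $\Gamma$-invariant functions $\Omega\to R$, and let $\Mb=M/pM$. These are the functions on subspaces of dimension at most $r$. For $W\subseteq V$, let $\theta_W\in M$ be the indicator function of the matrices whose columns lie in $W$. For $m,k\ge0$ define
\[
I_m=\sum_{W\subseteq V}R\,q^{r(\codim W-m)_+}\theta_W,\qquad
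N_k(m)=\{\bar f\in\Mb \mid f\in M,\ p^kf\in I_m\}.
\]
Thus $\dim N_k(m)$ is $\rho_k$ of a matrix whose columns generate $I_m$. Put $v'=\sum_{i<r}|\LL_i|$.

\begin{lemma}\label{lem:N}
\leavevmode
\begin{enumerate}
\item $N_k(m)N_{k'}(m')\subseteq N_{k+k'}(m+m')$.
\item Summing a function over the last row of the matrix maps $N_k(m+1)$, formed with $n+1$ rows, into $N_k(m)$.
\item If $s\ge r$, then $\dim N_0(m)$ is the $p$-rank of $W_{r,s}$. If also $m\ge r$, then $|\dim N_k(m)-\rho_k(W_{r,s})|\le2v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\theta_W\theta_{W'}=\theta_{W\cap W'}$. For (2), let $W'$ be the projection of $W\subseteq V\oplus\Fq$ to $V$. If $W$ projects injectively, then $\theta_W$ is sent to $\theta_{W'}$ and the codimension drops by one. Otherwise $\theta_W$ is sent to $q^r\theta_{W'}$ and the codimension is unchanged.

For (3), recall that nonzero $q$-binomial coefficients are $1$ modulo $p$. The space $N_0(m)$ is spanned by the $\theta_W$ with $\dim W\ge s$. On $\LL_r$ these functions span the column lattice of $W_{r,s}$. Modulo $p$, the value of each at a smaller subspace $U'$ is the sum of its values at the $U\in\LL_r$ containing $U'$. So restriction to $\LL_r$ is injective on $N_0(m)$, which proves the first claim.

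Now let $\codim W=c>m\ge r$ and $\dim(U\cap W)=d$. The number of $s$-subspaces containing $U+W$ is
\[
\qbinom{c-r+d}{m}=\sum_{i=0}^r q^{i(c-r-m+i)}\qbinom{c-r}{m-i}\qbinom di .
\]
The term $i=r$ is a unit times $q^{r(c-m)}\theta_W(U)$. As functions of $U$, the other terms lie in the span of the rows of the $W_{i,r}$ with $i<r$. So the restriction of $I_m$ to $\LL_r$ contains the column lattice of $W_{r,s}$, and lies in the sum of that lattice and one of rank at most $v'$. Restriction deletes $v'$ coordinates, and \eqref{eq:pert} finishes the proof.
\end{proof}

A function $\Omega\to F$ is uniquely a combination of monomials in the entries $x_{ai}$ with exponents less than $q$. The same holds over $R$ with $\omega(x_{ai})$ in place of $x_{ai}$. Given such a monomial, let $\delta^j_i$ be the sum of the $j$th $p$-adic digits of its exponents in column $i$. Its \emph{type} is the tuple $\vec\nu=(\nu^0,\dots,\nu^{t-1})$ of vectors defined by
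\[
p\nu^{j+1}-\nu^j=\delta^j,\qquad\text{that is,}\qquad (q-1)\nu^j=\sum_{l=0}^{t-1}p^l\delta^{j+l}.
\]
The entries of a type lie in $[0,n]$. They are integers for the monomials of a $\Gamma$-invariant function. The next lemma is the divisibility estimate of~\cite{CSX}, applied to each column.

\begin{lemma}\label{lem:upper}
Every monomial of a function in $N_k(m)$ has $w_m(\vec\nu)\le k$.
\end{lemma}
\begin{proof}
Expand a nontrivial additive character of $\Fq$ as $\psi(x)=\sum_{b=0}^{q-1}\gamma_b\omega(x)^b$. By Stickelberger's theorem, $(p-1)v_p(\gamma_b)$ is the sum of the digits of $b$. The indicator function of a hyperplane $\sum\ell_ax_a=0$ is $q^{-1}\sum_{c\in\Fq}\prod_a\psi(c\ell_ax_a)$. Its constant term is $1$. Any other monomial in it has all $\nu^j\ge1$, and has a coefficient of valuation at least $\sum_j(\nu^j-1)$.

The type of a product of monomials is entrywise at most the sum of their types. So a coefficient of $\theta_W$ has valuation at least $w_c(\vec\nu)$, where $c=\codim W$. Finally, $rt(c-m)_++w_c(\vec\nu)\ge w_m(\vec\nu)$.
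\end{proof}

Write $\one=(1,\dots,1)$. For $\delta^j\in\Z_{\ge0}^r$ we have
\begin{equation}\label{eq:power}
\sum_{z\in\Fq^r}\prod_jz^{p^j\delta^j}=
\begin{cases}
(-1)^r&\text{if $\delta^j=(p-1)\one-\beta^j+p\beta^{j+1}$ for some $\beta^j\in\Z_{\ge0}^r$,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
since the condition says that each total exponent is a positive multiple of $q-1$.

\begin{lemma}\label{lem:block}
Let $\kappa_j\in\{0,1\}$. For each $j$ choose $r(p-1)-\kappa_j+p\kappa_{j+1}$ rows $y_{jb}$ of $X\in\Omega$, with repetitions allowed. Let $y_j[\delta]$ be the coefficient of $z^\delta$ in $\prod_b(y_{jb}\cdot z)$. Then
\[
\sum_{\beta}\prod_j y_j\bigl[(p-1)\one-\beta^j+p\beta^{j+1}\bigr]^{p^j}\in N_{\sum\kappa_j}(1),
\]
where the sum is over all $\beta^j\in\Z^r_{\ge0}$ with $|\beta^j|=\kappa_j$.
\end{lemma}
\begin{proof}
For $c_{jb}\in\Fq$, the indicator function of $\sum c_{jb}y_{jb}=0$ lies in $I_1$. It equals $q^{-r}\sum_z\prod\psi(c_{jb}\,y_{jb}\cdot z)$. Expand it as a function of the $c_{jb}$. The coefficient of $\prod\omega(c_{jb})^{p^j}$ is an $R$-combination of its values, so it lies in $I_1$. This coefficient is
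\[
q^{-r}\prod_{j,b}\gamma_{p^j}\cdot\sum_{z\in\Fq^r}\prod_{j,b}\omega(y_{jb}\cdot z)^{p^j}.
\]
The scalar in front has valuation $\sum\kappa_j$. By \eqref{eq:power} the sum reduces, up to sign, to the stated function.
\end{proof}

\section{The Steinberg Module}\label{s4}
Let $G=\GL_r(F)$, with natural module $E$, Weyl modules $\Delta(\lambda)$ and dual Weyl modules $\nabla(\lambda)$. We write $Z^{(1)}$ for the Frobenius twist of a module and $X^{(p)}$ for the entrywise $p$th power of a matrix. The Steinberg module is $\St=\Delta((p-1)\rho)=\nabla((p-1)\rho)$, where $\rho=(r-1,\dots,0)$. It is self-dual up to a power of $\Det$.

The group $G$ acts on $S=F[x_{ai}]$ by $X\mapsto Xu$. It also acts on $T=S/(x_{ai}^p)=T_1^{\otimes n}$, where $T_1=\bigoplus_d T_1^d$ is the truncated polynomial ring of one row. We use the following facts.
\begin{enumerate}
\item[(a)] Good filtrations and Weyl filtrations pass to tensor products and direct summands. If $Y$ has a Weyl filtration and $Z$ a good filtration, then $\Ext^i_G(Y,Z)=0$ for $i>0$. For any finite-dimensional $Y$ and $Z$, $\sum(-1)^i\dim\Ext^i_G(Y,Z)=\langle\ch Y,\ch Z\rangle$ \cite[II.4]{J}.
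\item[(b)] $\St\otimes\Delta(\mu)^{(1)}\cong\Delta((p-1)\rho+p\mu)$, and likewise for $\nabla$ \cite[II.3.19]{J}.
\item[(c)] The polynomial tilting modules are the summands of direct sums of tensor products of exterior powers of $E$ \cite{Do}.
\item[(d)] The functor $\Phi(Z)=\Hom_{G_1}(\St,\St\otimes Z)^{(-1)}$ is exact, and its weight spaces satisfy $\dim\Phi(Z)_\mu=\dim Z_{p\mu}$. This is Donkin's description of Frobenius contraction; see \cite[Th\'eor\`eme 2.1]{GK} and, for reductive groups, \cite[(2.1)]{GK2}.
\item[(e)] $\Hom_G(E^{\otimes d},S)$ is spanned by the maps $e_{i_1}\otimes\dots\otimes e_{i_d}\mapsto x_{a_1i_1}\cdots x_{a_di_d}$. This is the first fundamental theorem of invariant theory \cite{DP}.
\end{enumerate}

We use projectivity relative to a module, in the sense of Okuyama (see~\cite{CP}). An injection or surjection is \emph{$\St$-split} if it splits after tensoring with $\St$. Tensor products of such maps are again $\St$-split. A homomorphism is \emph{$\St$-projective} if it factors through some $\St\otimes Z$, and a module is $\St$-projective if its identity map is. By adjunction, $\St$-projective maps extend along $\St$-split injections and lift along $\St$-split surjections, and the results can be taken $\St$-projective. Also, an $\St$-projective map with source $Y$ factors through $Y\to\St\otimes\St^*\otimes Y$.

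\begin{lemma}\label{lem:split}
Let $B_0$ be a homogeneous polynomial module whose weights have all entries less than $p$, and let $B$ be $B_0$ or $B_0\otimes E^{(1)}$. If $Z$ is polynomial, then every surjection $Z\to B$ and every injection $B\to Z$ is $\St$-split.
\end{lemma}
\begin{proof}
We may assume that $Z$ has the same degree as $B$. With $B_1=F$ or $E$ respectively,
\[
\Hom_G(\St\otimes B,\St\otimes Z)=\Hom_G(B_1,\Phi(B_0^*\otimes Z)).
\]
The weights of $B_0^*\otimes Z$ have entries greater than $-p$. By (d), $\Phi(B_0^*\otimes Z)$ is therefore polynomial of degree $0$ or $1$, and so is semisimple. Hence the displayed space is an exact functor of $Z$. This proves the claim for surjections, and contravariant duality gives it for injections.
\end{proof}

In particular $\Lambda^iE\to E^{\otimes i}$, $E^{\otimes i}\to\Lambda^iE$, $E^{\otimes d}\to T_1^d$ and $S\to T$ are $\St$-split. It follows that $\St\otimes T$ is tilting.

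\begin{lemma}\label{lem:factor}
Let $C$ be a tensor product of exterior powers of $E$. Let $Y=Y_0\otimes Y_1^{(1)}$, with $Y_0$ and $Y_1$ tilting, and suppose that the weights of $Y$ have all entries at least $(r-1)(p-1)$. Then every $\St$-projective map $C\otimes Y\to S$ is a sum of products of a map $C\to S$ and an $\St$-projective map $Y\to S$.
\end{lemma}
\begin{proof}
The map factors through $C\otimes Y'$, where $Y'=\St\otimes\St^*\otimes Y$. The module $Y'$ is polynomial, tilting and $\St$-projective. By (c) and Lemma~\ref{lem:split} it is a summand of a direct sum of tensor powers of $E$. The embedding of $C$ in a tensor power of $E$ is $\St$-split. So our map extends to a sum of modules $E^{\otimes c}\otimes E^{\otimes d}$, and (e) applies.
\end{proof}

Fix a decomposition $T=P\oplus Q$ with $P$ $\St$-projective, and a lifting $P\to S$ of the inclusion. Since $P$ is a summand of $\St^*\otimes\St\otimes T$, facts (a) and (b) give
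\begin{equation}\label{eq:ext}
\Ext^i_G(Y^{(1)},Z\otimes P)=0\qquad(i>0)
\end{equation}
whenever $Y$ has a Weyl filtration and $Z$ has a good filtration.

\section{The General Result}\label{s5}
For dominant weights $\lambda$ and $\mu$ put
\[
H(\lambda,\mu)=\Hom_G\bigl(\nabla(\lambda)^*\otimes\Delta(\mu)^{(1)},T\bigr),
\]
and define $H^P(\lambda,\mu)$ with $P$ in place of $T$. Let $d^P(\lambda,\mu)=\dim H^P(\lambda,\mu)$. By \eqref{eq:ext}, this is given by the formula for $d(\lambda,\mu)$ with $\ch P$ in place of $\ch T$. Define $H(\vl)$, $H^P(\vl)$ and $d^P(\vl)$ as the (tensor) products over the pairs $(\lambda^j,\lambda^{j+1})$.

\begin{theorem}\label{thm:C}
For all $n,m,k\ge0$, with both sums over $\vl\in\HH$,
\[
\sum_{w_m(\vl)\le k}d^P(\vl)\ \le\ \dim N_k(m)\ \le\sum_{w_m(\vl)\le k}\dim H(\vl).
\]
\end{theorem}

Let $v^*$ be a lowest weight vector of $\nabla(\lambda)^*$ and $v$ a highest weight vector of $\Delta(\mu)^{(1)}$. The upper unitriangular group fixes $v$ and generates $\nabla(\lambda)^*$ from $v^*$. So the submodule generated by $v^*\otimes v$ contains $\nabla(\lambda)^*\otimes v$, and hence everything. Evaluation at this vector gives an injection into a weight space,
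\begin{equation}\label{eq:eval}
H(\lambda,\mu)\hookrightarrow T_{p\mu-\lambda},
\end{equation}
compatible with $T=P\oplus Q$. Thus $H(\vl)$ embeds in the span of the monomials of type $\vl$. In particular it vanishes unless $\vl\in\HH$.

Order the tuples of dominant weights by comparing all the partial sums $\lambda^j_1+\dots+\lambda^j_i$. For an order ideal $\pi$, let $\Mb_\pi$ consist of the $f\in\Mb$ all of whose monomials have types in $\pi$, after each $\nu^j$ is sorted. The proof of the next lemma adapts the use of the Lang map in~\cite{BNP}.

\begin{lemma}\label{lem:lang}
If $\vl$ is maximal in $\pi$ and $f\in\Mb_\pi$, then the part of $f$ of type $\vl$ lies in $H(\vl)$. If this part is zero, then $f\in\Mb_{\pi\setminus\vl}$.
\end{lemma}
\begin{proof}
Let $\cB$ be the coordinate ring of $G^t$, with generic element $g=(g_j)$, and put
\[
\cA=\cB[X_0,\dots,X_{t-1}]\big/\bigl(X_{j-1}^{(p)}-X_jg_j\bigr),
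\]
where the $X_j$ are generic $n\times r$ matrices. This algebra is free over $\cB$ on the monomials $x$ with exponents less than $p$. Setting $g=1$ gives $F^\Omega$, with $X_j=X^{(p^j)}$, and gives our monomial basis. An element $u\in G^t$ acts on $\cA$ by
\[
X_j\mapsto X_ju_j,\qquad g_j\mapsto u_j^{-1}g_ju_{j-1}^{(p)}.
\]
By Lang's theorem the orbit map of $g=1$ is a Galois covering of $G^t$ with group $\Gamma$. So every $f\in\Mb$ extends uniquely to an invariant $\tilde f=\sum c_x(g)x$ of $\cA$. Invariance under diagonal $u$ shows that
\begin{equation}\label{eq:diag}
c_x(g)=c_x(1)\,g^{-\vec\nu}\qquad\text{for $g$ diagonal and $x$ of type $\vec\nu$,}
\end{equation}
both sides being zero if $\vec\nu$ is not integral.

Let $\cB_\pi$ be the span of the matrix coefficients of $g^{-1}$ on modules whose dominant weights lie in $\pi$. By the theorem of Donkin and Koppinen \cite[II.4.20, A.15--16]{J},
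\[
\cB_\pi/\cB_{\pi\setminus\vl}\cong\Delta(\vl)^*\otimes\nabla(\vl)
\]
as a bimodule. An entry of $g_j$ is a matrix coefficient of $g_j^{-1}$ on $E^*$, so it multiplies $\cB_\pi$ into $\cB_{\pi\setminus\vl}$. Hence $\cA_\pi=\bigoplus_x\cB_\pi x$ is a $G^t$-submodule, and
\[
\cA_\pi/\cA_{\pi\setminus\vl}\cong\bigotimes_j\bigl(\Delta(\lambda^{j+1})^{(1)*}\otimes\nabla(\lambda^j)\otimes T\bigr).
\]
The space of invariants of this module is $H(\vl)$. On it, \eqref{eq:eval} amounts to restricting to diagonal $g$ and taking the coefficient of $g^{-\vl}$. By \eqref{eq:diag}, this sends the class of $\tilde f$ to the part of $f$ of type $\vl$.

It remains to see that $f\in\Mb_\pi$ if and only if $\tilde f\in\cA_\pi$. One direction is \eqref{eq:diag}. For the other, take the smallest order ideal $\pi'$ with $\tilde f\in\cA_{\pi'}$. Since \eqref{eq:eval} is injective, each maximal element of $\pi'$ is the type of a monomial of $f$. So $\pi'\subseteq\pi$.
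\end{proof}

We next construct functions with prescribed leading parts. A homomorphism $Y^*\otimes Z\to S$ is the same as a matrix $\phi(X)$ of polynomials with $\phi(Xu)=Y(u)^{-1}\phi(X)Z(u)$. We call it a matrix from $Z$ to $Y$. A product of such matrices is $\St$-projective if one factor is.

Fix $\vl\in\HH$, and let $\Lambda_j$ be the tensor product of the exterior powers of $E$ given by the columns of $\lambda^j$. Given matrices $\phi_j$ from $\Lambda_{j+1}^{(1)}$ to $\Lambda_j$, define $\tau(\phi)\in\Mb$ by
\[
\tau(\phi)(X)=\tr\bigl(\phi_0(X)\,\phi_1(X^{(p)})\cdots\phi_{t-1}(X^{(p^{t-1})})\bigr).
\]

\begin{lemma}\label{lem:trace}
If every $\phi_j$ is $\St$-projective, then $\tau(\phi)\in N_{w_m(\vl)}(m)$.
\end{lemma}
\begin{proof}
Put $k_j=\sum_i(\lambda^j_i-m)_+$.

\emph{Step 1: adding rows.} Adjoin a new row $y$ to $X$. Since $T_1^{r(p-1)}\cong\Det^{p-1}$, the matrix $(y_1\cdots y_r)^{p-1}\phi_j$ is equivariant modulo the $y_i^p$. By Lemma~\ref{lem:split} it lifts to an $\St$-projective matrix $\phi_j^+$ from $(\Lambda_{j+1}\otimes\Det)^{(1)}$ to $\Lambda_j\otimes\Det$, homogeneous of degree $r(p-1)$ in $y$. By \eqref{eq:power}, summing $\tau(\phi^+)$ over $y$ gives $\pm\tau(\phi)$. By Lemma~\ref{lem:N}(2) we may therefore add $1$ to $n$, to $m$ and to every $\lambda^j_i$. This does not change the $k_j$. After enough repetitions,
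\[
m\ge k_j\quad\text{and}\quad p\lambda^{j+1}_r-m-k_j\ge(r-1)(p-1)\quad\text{for all $j$.}
\]

\emph{Step 2: changing the modules.} Put $\Lambda_j'=\Det^m\otimes E^{\otimes k_j}$. The first $m$ columns of $\lambda^j$ contribute a factor $\Det^m\otimes C_j^*$ to $\Lambda_j$, where $C_j$ is a tensor product of exterior powers. The remaining columns contribute an $\St$-split quotient of $E^{\otimes k_j}$. So $\phi_j$ extends to $C_j\otimes(\Lambda_j')^*\otimes\Lambda_{j+1}^{(1)}$.

By Step 1, Lemma~\ref{lem:factor} applies. It writes $\phi_j$ as a sum of products $b_j\phi_j'$, where $b_j$ goes from $\Lambda_j'$ to $\Lambda_j$ and $\phi_j'$ is $\St$-projective. By cyclicity of the trace, $\tau(\phi)$ is a sum of traces formed from the matrices $\phi_j'(X)b_{j+1}(X^{(p)})$. So we may replace every $\Lambda_j$ by $\Lambda_j'$.

\emph{Step 3: expansion.} Write $\Lambda_j'=\bigotimes_{a=1}^m\Det\otimes E^{\otimes\kappa_{aj}}$ with $\kappa_{aj}\in\{0,1\}$. The source of $\phi_j$ is now a tensor product of $m$ modules
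\[
\Det^{p-1}\otimes(E^*)^{\otimes\kappa}\otimes(E^{(1)})^{\otimes\kappa'},\qquad \kappa=\kappa_{aj},\quad\kappa'=\kappa_{a,j+1}.
\]
Such a module has a natural basis indexed by the $\beta,\beta'\in\Z_{\ge0}^r$ with $|\beta|=\kappa$ and $|\beta'|=\kappa'$. Send this basis vector to the sum of all words in $e_1,\dots,e_r$ of content $(p-1)\one-\beta+p\beta'$. This is an injection into a tensor power of $E$. It is a $G$-map, being the transpose of multiplication by $\kappa$ linear forms followed by the Cartier operator
\[
z^{(p-1)\one+p\beta'}dz\mapsto z^{\beta'}dz,
\]
which kills all other monomials. It is $\St$-split by Lemma~\ref{lem:split}.

So each $\phi_j$ extends to a tensor power of $E$, where it is a combination of the maps in (e). Consequently $\tau(\phi)$ is a combination of products of $m$ functions of the kind in Lemma~\ref{lem:block}. By Lemma~\ref{lem:N}(1) it lies in $N_{\sum k_j}(m)$.
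\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The set $\pi=\{\vl\mid w_m(\vl)\le k\}$ is an order ideal, because $\sum_i(\lambda_i-m)_+=\max_{i\ge0}(\lambda_1+\dots+\lambda_i-im)$. By Lemma~\ref{lem:upper}, $N_k(m)\subseteq\Mb_\pi$. Remove the elements of $\pi$ one at a time, in order of decreasing size and so that each is maximal when removed. Lemma~\ref{lem:lang} then gives the upper bound.

The tilting module $\Lambda_j$ contains $\Delta(\lambda^j)$, with a Weyl filtration on the quotient. It maps onto $\nabla(\lambda^j)$, with a good filtration on the kernel. By \eqref{eq:ext}, any $\bar\phi_j\in H^P(\lambda^j,\lambda^{j+1})$ extends to a map $\Lambda_j^*\otimes\Lambda_{j+1}^{(1)}\to P$. Let $\phi_j$ be its composite with $P\to S$. The invariant extension of $\tau(\phi)$ to $\cA$ is
\[
\tr\prod_j\Lambda_j(g_j)^{-1}\phi_j(X_j).
\]
So the sorted types of $\tau(\phi)$ are at most $\vl$, and its part of type $\vl$ is a nonzero multiple of $\bigotimes\bar\phi_j$. For $\vl\in\pi$ these functions lie in $N_k(m)$ by Lemma~\ref{lem:trace}. This gives the lower bound.
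\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The summand $\bigotimes_{i=0}^{r-1}T_1^{i(p-1)}$ of $T_1^{\otimes r}$ has highest weight $(p-1)\rho$. As $\St$ is both a Weyl module and a dual Weyl module, it splits off. Divide the rows of $X$ into groups of $r$, and let $P$ be the sum of the terms with a factor $\St$ in some group. Then
\[
\dim Q=p^{rn}\bigl(1-p^{-r(r+1)/2}\bigr)^{\lfloor n/r\rfloor}.
\]
By \eqref{eq:eval}, $d^P(\lambda,\mu)\le p^{rn}$ and $\dim H(\lambda,\mu)-d^P(\lambda,\mu)\le\dim Q$. By Brauer's formula for the product of a Weyl character and a symmetric function,
\[
|d(\lambda,\mu)-d^P(\lambda,\mu)|\le\dim\Delta(\mu)\dim Q.
\]
Both $|\HH|$ and $\dim\Delta(\mu)$ are bounded by polynomials in $n$. Also $|\LL_r|\asymp q^{rn}$ and $v'=O(q^{(r-1)n})$. So Theorem~\ref{thm:C} and Lemma~\ref{lem:N}(3) give
\[
\rho_k(W_{r,s})=\sum_{i\le k}\hat e_i+O(|\LL_r|^{1-2\delta})
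\]
for some $\delta>0$, uniformly in $k$ and $s$. Since $\hat e_i=0$ for $i>rtn$, taking differences proves the first inequality.

M\"obius inversion gives $A_{r,s}=\sum_{i\le r}(-1)^iq^{\binom i2}W_{i,r}^\top W_{i,s}$. Thus $A_{r,s}$ differs from $\pm q^{\binom r2}W_{r,s}$ by a matrix of rank at most $v'$. By \eqref{eq:pert}, the second inequality follows in the same way.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{s6}
From now on $r=2$ and $q=p$. We write $h_a=d_{a(p-1)}$, and $d^P(a,b)=d^P(\lambda,\lambda)$ for $\lambda=(a,b)$.

Each $T_1^d$ is $S^iE$ with $i\le p-1$, up to a power of $\Det$. So $T$ is tilting. An indecomposable tilting module of highest weight $(a,b)$ is $\St$-projective if $a-b\ge p-1$, and is the simple module $S^{a-b}E\otimes\Det^b$ otherwise. Let $P$ and $Q$ be the sums of the summands of these two kinds. (The same decomposition is used in~\cite{RSV} to study the Frobenius morphism of the Grassmannian of lines.) For $\Gamma=\GL(2,p)$, the module $P$ is projective, and $Q$ is semisimple with no projective summand.

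Let $\cV$ be the category of tilting modules modulo $\St$-projective maps. It is a semisimple tensor category~\cite{AP}. Up to powers of $\Det$, the classes $\chi_i$ of the $S^iE$ in its Grothendieck ring satisfy
\begin{equation}\label{eq:fusion}
\chi_{p-1}=0,\qquad \chi_{2p-2-i}=-\chi_i,\qquad \chi_{i+2p}=\chi_i,\qquad \chi_{p-2}\chi_i=\chi_{p-2-i}.
\end{equation}

Let $\cF\subseteq F^\Omega$ be the space of functions invariant under scalars, and let $\cF_d$ consist of those of degree at most $d(p-1)$. Then $\cF_d/\cF_{d-1}=P_d\oplus Q_d$, the part of $T$ of degree $d(p-1)$. The lifting $P\to S$ gives a $\Gamma$-submodule $\tilde P\cong\bigoplus P_d$ of $\cF$. The quotient $\cQ=\cF/\tilde P$ has a filtration $\cQ_d$ with layers $Q_d$. The space $Q_d^\Gamma$ is zero for odd $d$, and $Q_{2a}^\Gamma$ is the sum of the summands $\Det^{a(p-1)}$.

Put $z_a=\dim\cQ_{2a}^\Gamma/\cQ_{2a-1}^\Gamma$, and let $C_m$ be the image of $N_0(m)\subseteq\cF_{2m}$ in $Q_{2m}$. We write $\Tr$ for the sum over $\Gamma$.

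\begin{lemma}\label{lem:decomp}
As a filtered $\Gamma$-module, $\cF=\cG\oplus\cK$, where
\begin{enumerate}
\item $\cG$ is a sum of trivial modules, $h_a$ of them in layer $2a$, and $\cG_{2a}\subseteq N_0(a)$;
\item the identity of $\cK$ is $\Tr(\eta)$ for a linear map $\eta$ with $\eta(\cK_d)\subseteq\cK_{d+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le i\le p-1$, let $\cE_i$ be the space of functions on $\Fp^2$ with $f(cx)=c^if(x)$ for all $c\in\Fp$. Their monomials have degrees $i$ and $i+p-1$. Let $\delta_0$ be the indicator function of $0$. The functions of one row form the filtered direct sum
\[
F\oplus\cE_1\oplus\dots\oplus\cE_{p-2}\oplus F\delta_0\oplus\St ,
\]
and $\cE_{p-1}=\St\oplus F(1-\delta_0)$. Let $1\le i,j\le p-2$. Below, $a$ and $b$ run over $\Fp^\times$.

Suppose $i+j\le p-1$. Map $f\in\cE_{i+j}$ to $\sum a^{-i}b^{-j}f(ax+by)\in\cE_i\otimes\cE_j$. Setting $y=x$ returns $\binom{i+j}if$, and neither map raises degrees.

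Suppose $i+j>p-1$. Map $f\in\cE_{i+j-p+1}$ to $\sum a^{-i}b^{-j}\delta_0(ax-by)f(ax)$. Then $g\mapsto\sum_yg(x+y,y)$ returns $\pm\binom{2p-2-i-j}{p-1-i}f$. The first map raises degrees by at most $2(p-1)$, and the second lowers them by at least that amount.

Both binomial coefficients are units, so in both cases we get a filtered direct summand. Its complement is isomorphic to a summand of the space of functions on independent pairs $(x,y)$, so it is projective. By Higman's criterion the identity of the complement is $\Tr(\eta)$ for some $\eta$. The degrees in $\cE_i\otimes\cE_j$ differ by at most $2(p-1)$, so $\eta$ raises degrees by at most $2(p-1)$. The module $\St$ has the same property, and the property passes to tensor products with arbitrary filtered modules.

Give $F$, $\cE_i$ and $F\delta_0$ the labels $0$, $i$ and $p-1$. Take a tensor product of $n$ of these whose labels sum to $a(p-1)+i$, with $0\le i<p-1$. By induction it is the sum of a module with the above property and one copy of $\cE_i$, with degrees raised by $2a(p-1)$; here $\cE_0=F$. That copy consists of combinations of functions $\theta_W(X)f(\ell X)$, with $\codim W\le a$, $f\in\cE_i$ and $\ell$ a row vector. It is invariant under scalars exactly when $i=0$, and there are $h_a$ such choices of labels.
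\end{proof}

\begin{lemma}\label{lem:count}
$\displaystyle\dim N_0(m)=\sum_{0\le b\le a\le m}d^P(a,b)+\sum_{a<m}z_a+\dim C_m$.
\end{lemma}
\begin{proof}
Filter $N_0(m)$ as in the proof of Theorem~\ref{thm:C}. By \eqref{eq:eval}, $H(\lambda,\lambda)/H^P(\lambda,\lambda)$ embeds in the weight space of $Q$ of weight $(p-1)\lambda$. This is zero unless $\lambda=(a,a)$. The weight $(a,a)$ is the last of size $2a$ to be removed. At that stage our functions lie in $\cF_{2a}$, and the part of type $(a,a)$ is the image in $P_{2a}\oplus Q_{2a}$. The components in $Q_{2a}$ span a space of dimension at most $z_a$, and for $a=m$ they lie in $C_m$. This proves the inequality $\le$.

The traces constructed in the proof of Theorem~\ref{thm:C} lie in $\tilde P$, so $\dim(N_0(m)\cap\tilde P)\ge\sum d^P(a,b)$. It remains to prove that the image of $N_0(m)$ in $\cQ$ contains $\cQ_{2m-2}^\Gamma$. Since the $P_d$ are projective, these invariants lift to $\cF_{2m-2}^\Gamma$. By Lemma~\ref{lem:decomp},
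\[
\cF_{2m-2}^\Gamma\subseteq N_0(m)+\Tr\cF_{2m}.
\]
The map $\Tr$ factors through coinvariants. The coinvariants of $\cQ_{2m}$ are spanned by any lifts of the spaces $Q_{2b}^\Gamma$ with $b\le m$. So it suffices to lift each $y\in Q_{2b}^\Gamma$ to some $f\in\cF_{2b}$ with $\Tr f\in N_0(b)$.

Adjoin two rows to $X$, forming a square matrix $Z$. The polynomial $\sigma=\det(Z)^{p-1}$ lies in $S^{p-1}E\otimes S^{p-1}E=\St\otimes\St$. So $y\sigma$ lifts to an $\St$-projective semi-invariant polynomial $\phi(X,Z)$ of weight $\Det^{(b+1)(p-1)}$, of degree $p-1$ in each new row. By Lemma~\ref{lem:trace}, $\sigma\in N_0(1)$ and $\phi\in N_0(b+1)$. The function $f(X)=\phi(X,I)$ lifts $y$, and by Lemma~\ref{lem:N},
\[
\Tr f=\sum_{Z\in\Gamma}\phi(XZ^{-1},I)=\sum_{Z}\sigma(Z)\phi(X,Z)\in N_0(b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:z}
For $a\ge b$ put $d^Q(a,b)=\sum_{i\in\Z}D(a,b,i)$. Then
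\[
d^P(a,b)=-\sum_{i\notin[0,a-b]}D(a,b,i),\qquad
z_a=\sum_{b\le a}d^Q(a,b)+\sum_{l\ge1}(h_{a+1-pl}-h_{a-pl}).
\]
\end{lemma}
\begin{proof}
Let $\lambda=(a,b)$ and $k=a-b$. For a character $\xi$, let $[\xi]_i$ be the coefficient of $z_1^{p(a-i)+1}z_2^{p(b+i)}$ in $(z_1-z_2)\chi(\lambda)\xi$. Then $[\ch T]_i=D(a,b,i)$, and by Weyl's formula $d^P(a,b)=\sum_{i=0}^k[\ch P]_i$. The highest weights in $Q$ are so small that $[\ch Q]_i=0$ for $i\notin[0,k]$.

Let $\xi$ have degree $(p-1)|\lambda|$. By \eqref{eq:fusion}, $\sum_{i\in\Z}[\xi]_i$ is the coefficient of $\chi_0$ in the class of $\chi_k\xi$ if $k$ is even. It is minus the coefficient of $\chi_{p-2}$ if $k$ is odd. In particular $\sum_{i\in\Z}[\ch P]_i=0$, which gives the first formula.

The nonprojective simple $\Gamma$-modules on which scalars act trivially are $\Sigma_0,\dots,\Sigma_{p-2}$, where
\[
\Sigma_i=S^iE\otimes\Det^{-i/2}\quad(i\text{ even}),\qquad
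\Sigma_i=S^{p-2-i}E\otimes\Det^{(i+1)/2}\quad(i\text{ odd}).
\]
Let $\mu(i,d)$ be the multiplicity of $\Sigma_i$ in $Q_d$, extended to all $i\in\Z$ by the first three rules in \eqref{eq:fusion}. The preceding paragraph shows that
\begin{equation}\label{eq:dQ}
d^Q(a,a-k)=(-1)^k\mu(k,2a-k).
\end{equation}

The projective part of $\gr\cK$ lifts to a filtered direct summand of $\cK$. Let $\cK'$ be a complement. It is projective, has semisimple layers, and satisfies Lemma~\ref{lem:decomp}(2). It is zero if $p=2$. For odd $p$, the projective cover of $\Sigma_i$ has radical and socle layers
\[
\Sigma_i,\qquad\Sigma_{i-1}\oplus\Sigma_{i+1},\qquad\Sigma_i,
\]
where $\Sigma_{-1}=\Sigma_{p-1}=0$ \cite{Gl}. Let $J$ be the radical of $F\Gamma$. Write $\cK'=\bigoplus K_\alpha$, with $K_\alpha\subseteq\cK'_{d_\alpha}$ indecomposable, in such a way that $\cK'_d\subseteq\sum_{d_\alpha\le d}K_\alpha+J\cK'$ for all $d$. Since the layers are semisimple, $J^eK_\alpha\subseteq\cK'_{d_\alpha-e}$. We obtain a map
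\[
\bigoplus_{\alpha,e}J^eK_\alpha/J^{e+1}K_\alpha\longrightarrow\gr\cK'
\]
of graded modules over $\bigoplus J^e/J^{e+1}$.

We claim that this map is bijective. If not, its kernel meets the socle. Then some simple submodule $U$ of $\bigoplus_{d_\alpha=d}J^2K_\alpha$ lies in $\cK'_{d-3}$. By Lemma~\ref{lem:decomp}(2) the inclusion $U\to\cK'_{d-1}$ is a trace, so it factors through a projective module. Hence $U\subseteq J^2\cK'_{d-1}\subseteq\sum_{d_\alpha<d}K_\alpha$, a contradiction.

Thus $\cK'$ is a sum of projective covers with shifted radical filtrations. Let $\kappa(i,d)$ count the covers of $\Sigma_i$ whose middle lies in layer $d$. Let $\mu^\circ$ be the contribution of $\cG$ to $\mu$, and extend $\kappa$ and $\mu^\circ$ by the same rules. Then $z_a=h_a+\kappa(0,2a+1)$, and
\[
(\mu-\mu^\circ)(i,d)=\kappa(i,d+1)+\kappa(i-1,d)+\kappa(i+1,d)+\kappa(i,d-1).
\]
The alternating sum over $(i,d)=(k,2a-k)$, $k\ge0$, telescopes to $\kappa(0,2a+1)$. The contribution of $\mu$ to that sum is given by \eqref{eq:dQ}. The contribution of $\mu^\circ$ comes from $k=2pl$ and $k=2pl-2$, and equals $\sum_{l\ge0}h_{a-pl}-\sum_{l\ge1}h_{a+1-pl}$.
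\end{proof}

It remains to find $\dim C_m$. Let $L$ be the simple $\GL_n(F)$-module whose highest weight has $m$ parts equal to $p-2$.

\begin{lemma}\label{lem:cartan}
$C_m$ has the same dimension as the $\GL_n(F)$-submodule of $L\otimes\Lambda^mF^n$ generated by its highest weight vector.
\end{lemma}
\begin{proof}
A row vector $\ell\in F^n$ gives an algebra map $T_1\to T$, by substitution of $\ell X$. Let $\alpha(\ell)$, $\gamma(\ell)$ and $\zeta(\ell)$ be its restrictions to $T_1^{p-2}$, $T_1^p$ and $T_1^{2p-2}$, viewed in $\cV$. The leading term of $\theta_W$, for $W$ defined by $\ell_1,\dots,\ell_m$, is $\zeta(\ell_1)\cdots\zeta(\ell_m)$. So $C_m$ is the span of these products with $\ell_a\in\Fp^n$.

Let $U_\alpha$ and $U_\gamma$ be the spans of the corresponding products of $\alpha$'s and of $\gamma$'s, with $\ell_a\in F^n$. Multiplication $T_1^{p-2}\otimes T_1^p\to T_1^{2p-2}$ is a perfect pairing of modules of dimension $p-1$, so it splits. Hence there is a $\GL_n(F)$-map on $U_\alpha\otimes U_\gamma$ sending $\prod\alpha(\ell_a)\otimes\prod\gamma(\ell_a)$ to $\prod\zeta(\ell_a)$. It is nonzero, since for distinct coordinate vectors $\ell_a$ the last product spans a direct summand of $T$.

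For $0<i<p$, the only Weyl factor of $S^iE\otimes S^{p-i}E$ isomorphic to $T_1^p$ lies in the tilting summand of highest weight $(p,0)$. So the cross terms of $\gamma(\ell+\ell')$ vanish in $\cV$, and $\gamma$ is $p$-linear in $\ell$. Also $\gamma(\ell)^2=0$, as $T_1^{2p}=0$. Hence $U_\gamma\cong(\Lambda^mF^n)^{(1)}$.

A weight vector of $U_\alpha$ of weight $\nu$ is a map from $Y=(S^{p-2}E)^{\otimes m}$ that factors through the multiplication $E^{\otimes m(p-2)}\to\bigotimes_aT_1^{\nu_a}$. If some $\nu_a\ge p-1$, it factors through a multiple of $\St$, so it is zero. Otherwise the target is a summand of the tensor power. The object $Y$ is simple in $\cV$, so a nonzero weight vector has a left inverse there. By (e) that inverse is a combination of polarization operators, and these preserve $\GL_n(F)$-submodules. So every nonzero submodule contains the product of the $\alpha$'s of the first $m$ coordinate vectors, which generates $U_\alpha$. Thus $U_\alpha\cong L$.

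By Steinberg's tensor product theorem $U_\alpha\otimes U_\gamma$ is simple, so our map is injective. Therefore $C_m$ is isomorphic to the $\GL(n,p)$-submodule of $L\otimes\Lambda^mF^n$ generated by the highest weight vector. All weights of this module have entries less than $p$, so root subgroups act by polynomials of degree less than $p$. Its $\GL(n,p)$-submodules are thus $\GL_n(F)$-submodules.
\end{proof}

The last step uses Howe duality for tilting modules, in the manner of Mathieu and Papadopoulo~\cite{MP}. The multiplicity it computes belongs to the second cell, for which see Rasmussen~\cite{Ra}.

\begin{lemma}\label{lem:c}
$\dim C_m=c_m$.
\end{lemma}
\begin{proof}
For $p=2$ and $p=3$, Lemma~\ref{lem:cartan} gives the Weyl modules $\Lambda^mF^n$ and $\Delta(2^m)\subseteq\Lambda^mF^n\otimes\Lambda^mF^n$. Their dimensions are the stated determinants. So let $p\ge5$. Put $N=p-1$, $G'=\GL_N(F)$ and $K=\GL_{N-1}(F)\times\GL_1(F)$.

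For a $G'$-module $Y$, let $c(Y)$ be the rank of the pairing $\Hom_{G'}(F,Y)\times\Hom_K(Y,F)\to F$. This is additive on direct sums. Consider the tilting module $\Lambda=\Lambda(F^n\otimes F^N)\otimes\Det^{-m}$. By Howe duality \cite{Do,AR}, its $G'$-invariants form the Weyl module $\Delta(N^m)$ of $\GL_n$, and its coinvariants form $\nabla(N^m)$. Apply this also to the two factors of $K$. The image of the $K$-invariants in the $K$-coinvariants is then $L\otimes\Lambda^mF^n$. So Lemma~\ref{lem:cartan} gives $\dim C_m=c(\Lambda)$.

Only the principal block contributes. Let $s_j$ $(j\in\Z/N)$ be the Coxeter generators of the affine Weyl group, with $s_0\cdot0=(2,0,\dots,0,-2)$. When $x\cdot0$ is dominant, let $Y_x$ be the indecomposable tilting module with that highest weight. The wall-crossing functor $\Theta_j$ is self-adjoint, preserves tilting modules, and sends $\chi(x\cdot0)$ to $\chi(x\cdot0)+\chi(xs_j\cdot0)$. If $xs_j<x$, then $Y_x$ is a summand of $\Theta_jY_{xs_j}$ and $\Theta_jY_x\cong Y_x\oplus Y_x$ \cite[II.7, E.11]{J}.

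Tilting modules restrict to tilting $K$-modules. The fusion ring of $K$ is the quotient of its character ring in which Weyl characters alternate under its affine Weyl group. The class of a tilting module there counts its summands with highest weights in the lowest alcove \cite{AP}. Let $\epsilon(Y)$ be the class of
\[
z_N\prod_{j<N}(z_j-z_N)\cdot\ch Y .
\]
As a polynomial in $z_N$, the multiplier has units as its lowest and highest coefficients. So if $Y'$ is a summand of a tilting module $Y$, the interval spanned by the $z_N$-degrees of $\epsilon(Y')$ lies in that of $\epsilon(Y)$.

List the integers prime to $p$ in increasing order as $l(i)$, with $l(1)=1$. Expanding Weyl's determinant along $z_N$ gives
\[
\epsilon(\chi(x\cdot0))=\operatorname{sgn}(x)\sum_i\epsilon_i ,
\]
where $l(i)$ runs over the entries of $x\cdot0+(N,\dots,1)$. Here $\epsilon_i$ depends only on $i$, and is nonzero of $z_N$-degree $l(i)$. Consequently $\epsilon(\Theta_jY)=(1-s_j)\epsilon(Y)$, where $s_j$ exchanges $\epsilon_i$ and $\epsilon_{i+1}$ for all $i\equiv j\pmod N$.

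If $x$ has two right descents, both negate $\epsilon(Y_x)$, which forces $\epsilon(Y_x)=0$. If $xs_j<x$ and $\epsilon(Y_{xs_j})=0$, then again $\epsilon(Y_x)=0$. So $\epsilon(Y_x)\ne0$ only if $x$ has a unique reduced expression. This means that $x=1$ or $x=x_{\pm j}=s_0s_{\pm1}\cdots s_{\pm j}$ for some $j\ge0$. Put
\[
\pi_j=\epsilon_{j+1}-\epsilon_j+\epsilon_{j+N}-\epsilon_{j+N+1}.
\]
We have $\epsilon(F)=\epsilon_1+\dots+\epsilon_N$ and $(1-s_0)\epsilon(F)=\pi_0$. Since $N\ge3$, we also have $(1-s_{j\pm1})\pi_j=-\pi_{j\pm1}$. So crossing walls along $x_j$, starting from $F$, gives a tilting module with $\epsilon=(-1)^j\pi_j$. This module contains $Y_{x_j}$ once.

It has no summand $F$, because the sum of the coefficients of $\epsilon$ is $N$ on $F$ and is zero on every other $Y_x$. By induction on $|j|$ it has no summand $Y_{x_i}$ with $|i|<|j|$, because the degree interval of $\pi_i$ does not lie in that of $\pi_j$. Hence $\epsilon(Y_{x_j})=(-1)^j\pi_j$.

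We now evaluate $c(Y_x)$. It vanishes unless $Y_x$ has both a $G'$-invariant vector and a trivial $K$-summand. If $N\nmid j$, then $\Theta_jF=0$, so $Y_{x_j}$ has no invariants. If $j=Nb$ with $b\ne0$, the class of $Y_{x_j}$ in the fusion ring has degrees in $[pb-2,pb+2]$, so there is no trivial $K$-summand. This leaves $c(F)=1$ and $c(Y_{s_0})$.

The invariants of $Y_{s_0}$ are one-dimensional, and its weights have entries at least $-2$. The only $K$-dominant weight of this kind that is linked to $0$ for $K$ is $0$ itself. So the invariant line splits off over $K$, and $c(Y_{s_0})=1$.

Define a linear form by $\varphi(\epsilon_{i+Nb})=1/N-|b|/2$ for $1\le i\le N$. It is $1$ on $\epsilon(F)$ and on $\pi_0$, and is $0$ on all other $\pi_j$. So $c=\varphi\circ\epsilon$ on the tilting modules of the principal block. The principal block component of $\ch\Lambda=\prod_iz_i^{-m}(1+z_i)^n$ is
\[
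\sum_\beta\det\left[\binom n{m+p\beta_i-i+j}\right]\chi(p\beta),
\]
summed over $\beta\in\Z^N$ with $\sum\beta_i=0$. Finally, $\varphi(\epsilon(\chi(p\beta)))=1-\frac12\sum|\beta_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:N}(3) the $p$-rank is $\dim N_0(m)$. Substitute Lemmas~\ref{lem:z} and~\ref{lem:c} into Lemma~\ref{lem:count}. We have $d^P(a,b)=0$ for $b<0$, and $D(a,b,i)=0$ for $b<-a$. For $a<m$, the terms $d^P(a,b)$ and $d^Q(a,b)$ add up to $\sum_{i=0}^{a-b}D(a,b,i)$. The terms in $h$ telescope to $\sum_{l\ge1}h_{m-pl}$.
\end{proof}

In $\PG(4,p)$ the $p$-rank is the only information that the matrix identities used in~\cite{BDS} cannot supply. We can therefore carry the computation of that paper one dimension further.

\begin{corollary}\label{cor}
Let $n=5$ and $q=p$. Let $\varrho$ be given by \eqref{eq:rho}, and put
\[
h_1=\tbinom{p+3}4,\qquad h_2=\tfrac1{24}p(p+1)(11p^2-5p+6),\qquad u=|\LL_2|-1-2\varrho .
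\]
The multiplicities $e_0,e_1,\dots$ are as follows, and all later ones are zero.
\begin{align*}
W_{2,3}&\colon\quad 1+\varrho,\quad u+h_1+2h_2,\quad \varrho-h_1-3h_2,\quad h_2;\\
A_{2,3}&\colon\quad h_2,\quad\varrho-h_1-3h_2,\quad u+3h_2,\quad\varrho-3h_2,\quad h_1+h_2,\quad h_2,\quad1.
\end{align*}
\end{corollary}
\begin{proof}
Over $\Z_p$ the all-one vectors split off. They contribute a unit to $W_{2,3}$ and $p^6$ to $A_{2,3}$. Let $W$, $A$, $B$ and $K$ be the restrictions of $W_{2,3}$, $A_{2,3}$, $W_{1,2}^\top W_{1,3}$ and $W_{1,2}^\top W_{1,2}$ to the vectors with sum zero. Counting gives
\[
A=pW-B,\quad WW^\top=K+p^2I,\quad BW^\top=p(p+1)K,\quad BB^\top=p^2(p^2+p+1)K,
\]
and hence
\[
(A+p^2W)W^\top=p^3(p+1)I,\qquad (p^2W-B)A^\top=p^5I .
\]
The matrix $B$ is the restriction of $A_{2,1}A_{1,3}$. By \cite[Theorem 5.1]{BDS}, $e_0(B)=h_2$ and $e_1(B)=h_1+h_2$. Matrices congruent modulo $p^2$ have the same $e_0$ and $e_1$. So the last two identities bound the exponents of $W$ and $A$ by $3$ and $5$, and give
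\[
e_3(W)=e_0(A)=e_5(A)=h_2,\qquad e_4(A)=h_1+h_2,\qquad e_1(A)=e_2(W).
\]
By Theorem~\ref{thm:A}, $e_0(W)=\varrho$. The matrix $K$ has eigenvalue $p(p^2+p+1)$ with multiplicity $f=2(h_1+h_2)$, and eigenvalue $0$ with multiplicity $g=|\LL_2|-1-f$. So $\det W$ and $\det A$ have valuations $f/2+g$ and $7f/2+2g$. The size and determinant now give the two remaining multiplicities of $W$, and then the two remaining multiplicities of $A$.
\end{proof}

\end{document}
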